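\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\tikzset{pt/.style={draw, circle, fill=white, inner sep=1.4pt}}

\newcommand{\cat}[1]{\boldsymbol{\mathscr{#1}}}
\newcommand{\CA}{\cat A}
\newcommand{\CJ}{\cat J}
\newcommand{\CV}{\cat V}
\newcommand{\CX}{\cat X}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\JB}{\mathbf J}
\newcommand{\JT}{\mathbb J}
\newcommand{\MT}{\mathbb M}
\newcommand{\NT}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathscr T}
\newcommand{\mbf}{\boldsymbol f}
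\newcommand{\mbt}{\boldsymbol t}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\du}{\mathbin{\dot\cup}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}
\DeclareMathOperator{\ISP}{\mathsf{ISP}}
\DeclareMathOperator{\HSP}{\mathsf{HSP}}
\DeclareMathOperator{\Tm}{Tm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Dualities for default bilattices via flags]{Flags and splices: a short proof of the dualities for the default bilattices $\JB_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bilattice orders its elements in two ways, by knowledge and by truth. The prioritised default bilattice $\JB_n$ arises from Belnap's four-element example when `true' and `false' are each given $n+1$ levels of priority. Craig, Davey and Haviar found an optimal single-sorted natural duality for the quasivariety generated by $\JB_n$ and an optimal multi-sorted strong duality for the variety.

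We give a short, self-contained proof of both theorems. The multi-sorted duality comes from interpolating a morphism by a term at two points. The single-sorted duality follows because the elements of $\JB_n$ correspond to the increasing sequences, or flags, in its six-element quotients. One family of test maps shows that no relation can be dropped from either duality. The proof also shows that $n-1$ binary partial operations are enough to make the single-sorted duality strong.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a new proof of the two main theorems of Craig, Davey and Haviar~\cite{CDH} on the default bilattices $\JB_n$, for $n\in\omega$. One is a single-sorted duality for the quasivariety $\CJ_n=\ISP(\JB_n)$, and the other is a multi-sorted duality for the variety $\CV_n=\HSP(\JB_n)$. We prove them in full, including the assertions of strongness and optimality. One assertion is sharpened: where \cite{CDH} adds all compatible $n$-ary partial operations to obtain a strong duality for $\CJ_n$, we need only $n-1$ explicit binary ones.

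The subject goes back to Belnap's four-valued logic~\cite{Bel}, to which Ginsberg~\cite{Gins} added default truth values. Cabrer and Priestley~\cite{CP} brought natural duality theory to bear on distributive bilattices, and Cabrer, Craig and Priestley~\cite{CCP} treated a hierarchy of default bilattices modelled on Ginsberg's. The algebras $\JB_n$ come from Craig's thesis~\cite{Craig}, where the dualities for $\CJ_1$ and $\CJ_2$ were found by computer. The general case was settled in~\cite{CDH}. Its sequel~\cite{CDH2} takes the multi-sorted duality as given and describes the dual category.

The proof in \cite{CDH} is the only earlier one known to us. It starts from the NU duality theorems, which supply alter egos containing every compatible binary relation. It then classifies the meet-irreducible subuniverses of all products of two quotients of $\JB_n$, and discards the redundant relations by entailment. Optimality is proved separately for the two dualities, and in the single-sorted case it requires a detailed calculation of the homomorphisms from certain relations into~$\JB_n$.

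None of these steps is needed below. The reason is that $\JB_n$ is the algebra of increasing sequences in its six-element quotients $\M_1,\dots,\M_n$, and the single-sorted relations are the inverse images of the multi-sorted ones. We may therefore interpolate in algebras with at most six elements, where two short cases suffice, and then carry both duality and optimality over to~$\JB_n$. Beyond the basic set-up of natural dualities, we assume only elementary universal algebra, notably Birkhoff's subdirect representation theorem and the congruence distributivity of lattices. We do not recover the auxiliary results of \cite{CDH} on meet-irreducible and absolutely unavoidable relations, which are not part of the two theorems.

Several ingredients have earlier sources, although we prove everything that we use. The general lemmas in Section~\ref{sec:nat} are standard and are credited there. Inverse images of multi-sorted relations appear in \cite[Section~2]{CCP} and \cite[Lemma~6.3]{CDH}, and the multi-sorted relations are merged into one ranked order in~\cite{CDH2}. Our calculations with the pair $(\top,\bot)$ are variants of those in \cite[Lemmas~6.1 and~6.2]{CDH}. The maps that we call splices occur, defined by cases, as witnesses to an entailment in \cite[Proposition~7.5]{CDH}. The idea of securing strongness with a partial operation that reassembles an element from its images is due to Davey and Haviar~\cite{DH}. Finally, J\'onsson's Lemma is applied to test algebras in both \cite{CCP} and \cite[Section~10]{CDH}.

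Sections~\ref{sec:Jn} and~\ref{sec:nat} contain the algebraic and duality-theoretic preliminaries. The theorems are stated in Sections~\ref{sec:CJ} and~\ref{sec:CV}. Section~\ref{sec:interp} proves the interpolation result on which both depend. The dualities are derived from it in Sections~\ref{sec:single} and~\ref{sec:multi}, and Section~\ref{sec:opt} deals with optimality.

\section{The bilattice $\JB_n$ and its quotients}\label{sec:Jn}

Fix $n\in\omega$. We write $[m,n]$ for $\{m,\dots,n\}$.

\begin{df}
Let $F_n=\{\mbf_0,\dots,\mbf_n\}$, $T_n=\{\mbt_0,\dots,\mbt_n\}$ and $J_n=F_n\cup T_n\cup\{\top,\bot\}$. The \emph{knowledge order} on $J_n$, with meet $\otimes$ and join $\oplus$, is generated by
\[
\bot<\mbf_n<\dots<\mbf_0<\top\qquad\text{and}\qquad \bot<\mbt_n<\dots<\mbt_0<\top.
\]
The \emph{truth order}, with meet $\wedge$ and join $\vee$, is generated by
\[
\mbf_0<\dots<\mbf_n<c<\mbt_n<\dots<\mbt_0,\qquad\text{for } c\in\{\top,\bot\}.
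\]
The negation $\neg$ fixes $\top$ and $\bot$ and interchanges $\mbf_r$ with $\mbt_r$. The algebra $\JB_n$ has the operations $\otimes,\oplus,\wedge,\vee,\neg$ and a constant for each of its elements.
\end{df}

For $I\subseteq[1,n]$, cut $F_n$ between $\mbf_{k-1}$ and $\mbf_k$, and $T_n$ between $\mbt_{k-1}$ and $\mbt_k$, for each $k\in I$. Let $\theta_I$ be the equivalence relation whose blocks are the resulting intervals together with $\{\top\}$ and $\{\bot\}$. This is a congruence. Indeed, it is preserved by $\neg$, the sets $F_n$ and $T_n$ are chains in both orders, and on each of these chains a meet or join with a fixed outside element acts as the identity or as a constant.

Define $\M_0=\JB_n/\theta_\varnothing$ and $\M_k=\JB_n/\theta_{\{k\}}$, for $k\in[1,n]$, with quotient maps $q_0,\dots,q_n$. Then $\M_0$ is Belnap's bilattice on $\{\top,\mbf,\mbt,\bot\}$. For $k\ge1$, we name the elements of $\M_k$ as $\top,\zero,\mbf,\one,\mbt,\bot$, where $\one=\neg\zero$, $\mbt=\neg\mbf$ and
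\begin{equation}\label{eq:q}
q_k(\mbf_r)=\begin{cases}\zero&\text{if } r<k,\\ \mbf&\text{if } r\ge k.\end{cases}
\end{equation}
Thus $\M_1,\dots,\M_n$ are copies of one six-element bilattice that differ only in their constants, and we compare their elements by name. Let $g_k\colon\M_k\to\M_0$ be the homomorphism with $g_k\circ q_k=q_0$. The image in $\M_0$ of an element $a$ of $\JB_n$ or of any $\M_k$ is denoted by $\bar a$.

Let $\le^0$ be the knowledge order on $M_0$, and let $\preceq$ be the order on the six-element set whose only strict comparabilities are $\mbf\prec\zero$ and $\mbt\prec\one$; see Figure~\ref{fig:orders}. A \emph{flag} is a tuple $(a_1,\dots,a_n)\in M_1\times\dots\times M_n$ with $a_1\preceq\dots\preceq a_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\node[pt,label=below:{$\bot$}] (b) at (0,0) {};
\node[pt,label=left:{$\mbf$}] (f) at (-1,1) {};
\node[pt,label=right:{$\mbt$}] (t) at (1,1) {};
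\node[pt,label=above:{$\top$}] (u) at (0,2) {};
\draw (b)--(f)--(u)--(t)--(b);
\node[pt,label=below:{$\top$}] at (5,0) {};
\node[pt,label=below:{$\bot$}] at (6.3,0) {};
\node[pt,label=below:{$\mbf$}] (ff) at (7.6,0) {};
\node[pt,label=above:{$\zero$}] (z) at (7.6,2) {};
\node[pt,label=below:{$\mbt$}] (tt) at (8.9,0) {};
\node[pt,label=above:{$\one$}] (o) at (8.9,2) {};
\draw (ff)--(z) (tt)--(o);
\end{tikzpicture}
\caption{The orders $\le^0$ (left) and $\preceq$ (right).}\label{fig:orders}
\end{figure}

\begin{lem}\label{lem:flag}
For $n\ge1$, the map $a\mapsto(q_1(a),\dots,q_n(a))$ is a bijection from $J_n$ onto the set of flags.
\end{lem}

\begin{proof}
The flags are $(\top,\dots,\top)$, $(\bot,\dots,\bot)$, the tuples $(\mbf,\dots,\mbf,\zero,\dots,\zero)$ with $r\in[0,n]$ entries equal to $\mbf$, and the negations of these tuples. By \eqref{eq:q}, they are the images of $\top$, $\bot$, $\mbf_r$ and $\mbt_r$, respectively.
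\end{proof}

The relations in both dualities will be indexed by pairs from the set
\[
P_n=\{(0,0)\}\cup\{\,(j,k)\mid 1\le j\le k\le n\,\}.
\]
For $1\le j\le k\le n$, let $\le^{jk}$ be $\preceq$, read as a relation from $M_j$ to $M_k$, and let $\le^{00}$ be $\le^0$. Each $\le^{kk}$ is an order, which we also write as $\le^k$.

\begin{lem}\label{lem:compat}
For all $(j,k)\in P_n$, the relation $\le^{jk}$ is a subuniverse of $\M_j\times\M_k$.
\end{lem}

\begin{proof}
The operations of Belnap's bilattice are monotone in its knowledge order, so let $j\ge1$. The relation contains the constants, by Lemma~\ref{lem:flag}. We have $a\preceq b$ exactly when $\bar a=\bar b$ and $a$ is below $b$ in the knowledge order. This gives closure under $\otimes$, $\oplus$ and $\neg$. Equivalently, $a\preceq b$ exactly when $\bar a=\bar b$ and the implications $a=\zero\Rightarrow b=\zero$ and $a=\one\Rightarrow b=\one$ hold. This gives closure under $\wedge$ and $\vee$, because $\{\zero\}$ is a prime ideal and $\{\one\}$ is a prime filter of the truth lattice.
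\end{proof}

\begin{lem}\label{lem:topbot}
Let $\B,\C\in\{\JB_n,\M_0,\dots,\M_n\}$. If a subuniverse $R$ of $\B\times\C$ contains a pair $(a,b)$ with $\bar a\nle^0\bar b$, then $(\top,\bot)\in R$.
\end{lem}

\begin{proof}
One of the atoms $\mbf,\mbt$ lies below $\bar a$ but not below $\bar b$. After applying $\neg$ if necessary, we may assume that it is $\mbf$. Then $R$ contains $(a\otimes\mbf_n,b\otimes\mbf_n)=(\mbf_n,\bot)$, and hence contains $(\mbf_n,\bot)\oplus\neg(\mbf_n,\bot)=(\top,\bot)$.
\end{proof}

\begin{lem}[{cf.\ \cite[Section~2]{CDH}}]\label{lem:quot}
The subdirectly irreducible quotients of $\JB_n$ are $\M_0,\dots,\M_n$. The only homomorphism $\JB_n\to\M_k$ is $q_k$, and the only homomorphisms between the $\M_k$ are the identity maps and $g_1,\dots,g_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:topbot}, a congruence not contained in $\theta_\varnothing$ contains $(\top,\bot)$, and so is total. Any other congruence is some $\theta_I$, as its blocks are convex and it is preserved by $\neg$. Since $\theta_I\cap\theta_{I'}=\theta_{I\cup I'}$, the meet-irreducible congruences are the $\theta_I$ with $|I|\le1$. The constants force a homomorphism $\JB_n\to\M_k$ to be $q_k$. So a homomorphism $u\colon\M_j\to\M_k$ is determined by $u\circ q_j=q_k$, and this requires $\ker q_j\subseteq\ker q_k$, that is, $k\in\{0,j\}$.
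\end{proof}

\section{Natural dualities}\label{sec:nat}

We follow Clark and Davey~\cite{CD98}, and treat one sort and several sorts together. Let $\N_0,\dots,\N_m$ be either the single algebra $\JB_n$ or the list $\M_0,\dots,\M_n$, and let $\CA=\ISP(\{\N_0,\dots,\N_m\})$. An \emph{alter ego} $\NT$ is the discrete space $N_0\du\cdots\du N_m$, equipped with relations, operations and partial operations that are \emph{compatible}: each relation and each graph is a subuniverse of a finite product of the algebras~$\N_k$.

For a non-empty set $S$, the power $\NT^S$ is $N_0^S\du\cdots\du N_m^S$, with the product topology on each sort and with pointwise structure. All our maps and relations, including $a\mapsto\bar a$, are applied to powers pointwise. The category $\CX$ consists of the isomorphic copies of closed substructures of such powers, with the continuous maps that preserve sorts and structure as its morphisms.

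The dual $\mathrm D(\A)$ of $\A\in\CA$ is the closed substructure of $\NT^A$ formed by the homomorphisms from $\A$ to the algebras $\N_k$. The dual $\mathrm E(\X)$ of $\X\in\CX$ is the algebra of morphisms $\X\to\NT$. Evaluation gives embeddings $e_\A\colon\A\to\mathrm{ED}(\A)$ and $\varepsilon_\X\colon\X\to\mathrm{DE}(\X)$. The alter ego yields a \emph{duality} if every $e_\A$ is surjective. The duality is \emph{full} if every $\varepsilon_\X$ is surjective too, and \emph{strong} if in addition $\NT$ is injective in $\CX$. It is \emph{optimal} if deleting any one relation or operation from $\NT$ leaves an alter ego that does not yield a duality.

Let $X=X_0\du\cdots\du X_m$ be a subset of $\NT^S$. Each term $\tau$ in the variables $S$ defines a continuous, sort-preserving \emph{term function} $x\mapsto\tau(x)$ on $X$. These functions form an algebra $\Tm(X)$, generated by the projections $\pi_s$, for $s\in S$. For $x\in X_k$, the evaluation $\ev_x\colon\Tm(X)\to\N_k$ is a homomorphism. Like every homomorphism into $\N_k$, it is surjective, since all elements are constants.

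The first lemma is the usual term-function criterion; compare \cite[Chapter~3]{CD98}.

\begin{lem}\label{lem:crit}
Consider the following conditions on a closed substructure $\X$ of $\NT^S$.
\begin{enumerate}
\item[\textup{(T)}] Every morphism $\X\to\NT$ is a term function.
\item[\textup{(H)}] For each $k$, every homomorphism $\Tm(X)\to\N_k$ is $\ev_x$ for some $x\in X_k$.
\end{enumerate}
If every $\mathrm D(\A)$ satisfies \textup{(T)}, then $\NT$ yields a duality. If every closed substructure of a power of $\NT$ satisfies \textup{(T)} and \textup{(H)}, then the duality is strong.
\end{lem}

\begin{proof}
By compatibility, term functions are morphisms, so (T) says that $\mathrm E(\X)=\Tm(X)$. On $\mathrm D(\A)$ we have $\pi_a=e_\A(a)$, so the term functions form the image of $e_\A$. This proves the first claim. Given (T), condition (H) says that $\varepsilon_\X$ is surjective. Lastly, an embedding in $\CX$ is, up to isomorphism, an inclusion $\X\subseteq\Y$ of closed substructures of a power. A term function on $X$ extends to one on $Y$, so $\NT$ is injective.
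\end{proof}

Part (1) of the next lemma is the lattice argument from the Stone--Weierstrass theorem~\cite{Stone}, and is a form of Baker--Pixley interpolation~\cite{BP}. Part (2) is a compact form of J\'onsson's Lemma~\cite{Jon}.

\begin{lem}\label{lem:compact}
Let $X$ be a closed subset of $\NT^S$.
\begin{enumerate}[\normalfont(1)]
\item Let $\alpha\colon X\to N_0\du\cdots\du N_m$ be continuous. If, for all $x,y\in X$, some term function $\tau_{xy}$ agrees with $\alpha$ at $x$ and at $y$, then $\alpha$ is a term function.
\item Every homomorphism $h$ from $\Tm(X)$ onto a subdirectly irreducible algebra $\C$ equals $u\circ\ev_x$, for some $k$, some $x\in X_k$ and some homomorphism $u\colon\N_k\to\C$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X\ne\varnothing$. Note that $X$ is compact, and that two continuous maps into a discrete space agree on an open set.

(1) Fix $x$. The sets on which $\tau_{xy}$ agrees with $\alpha$, for $y\in X$, cover $X$. Taking the meet over a finite subcover gives a term function $\tau_x\le\alpha$, in the truth order, with $\tau_x(x)=\alpha(x)$. The sets on which $\tau_x$ agrees with $\alpha$, for $x\in X$, again cover $X$, and the join over a finite subcover is $\alpha$.

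(2) We need $\ker\ev_x\subseteq\ker h$ for some $x$. Suppose not. Then, for each $x$, two term functions separated by $h$ agree at $x$, and so agree on a neighbourhood $U_x$ of $x$. Hence the congruence $\eta_x$ of agreement on $U_x$ is not contained in $\ker h$. Finitely many $U_x$ cover $X$, and the corresponding $\eta_x$ meet in the diagonal. This is impossible: $\ker h$ is meet-irreducible in a distributive congruence lattice, and so is meet-prime.
\end{proof}

\section{The duality for the quasivariety $\CJ_n$}\label{sec:CJ}

The relations used in \cite{CDH} are
\begin{align*}
S_{n,n}&=(J_n\times\{\top\})\cup(\{\bot\}\times J_n)\cup F_n^2\cup T_n^2,\\
R_{n,i,j}&=\theta_\varnothing\setminus\{\,(\mbf_r,\mbf_s),(\mbt_r,\mbt_s)\mid r\le i\text{ and }s>j\,\},\quad\text{for }0\le i\le j<n,
\end{align*}
and $S_{n,i}=R_{n,i,i}$, for $0\le i<n$. To describe them uniformly, define
\[
Q_{jk}=\{\,(a,b)\in J_n^2\mid q_j(a)\le^{jk}q_k(b)\,\},\quad\text{for }(j,k)\in P_n.
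\]
These relations are compatible, by Lemma~\ref{lem:compat}. For $j\ge1$ we have $Q_{jk}\subseteq\theta_\varnothing$, and \eqref{eq:q} gives
\begin{equation}\label{eq:Q}
(\mbf_r,\mbf_s)\notin Q_{jk}\iff r<j\text{ and }s\ge k.
\end{equation}
Hence $S_{n,n}=Q_{00}$ and $R_{n,i,j}=Q_{i+1,j+1}$.

Let $1\le k<n$ and $(a,b)\in Q_{k,k+1}$. Then
\[
\big(q_1(a),\dots,q_k(a),\,q_{k+1}(b),\dots,q_n(b)\big)
\]
is a flag. By Lemma~\ref{lem:flag}, it is the flag of a unique element $\sigma_k(a,b)$ of $J_n$. We call the partial operation $\sigma_k\colon Q_{k,k+1}\to J_n$ a \emph{splice}. It is a homomorphism because each $q_i\circ\sigma_k$ is one, and so it is compatible.

The following is \cite[Theorem~4.1]{CDH}, together with the improvement in the second sentence of~(3).

\begin{thm}\label{thm:single}
Let $n\in\omega$ and let $\JT_n=\langle J_n;\mathcal R_{(n)},\T\rangle$, where $\T$ is the discrete topology and
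\begin{align*}
\mathcal R_{(n)}&=\{\,S_{n,i}\mid i\in[0,n]\,\}\cup\{\,R_{n,i,j}\mid i,j\in[0,n-1],\ i<j-1\,\}\\
&=\{\,Q_{jk}\mid (j,k)\in P_n,\ k\ne j+1\,\}.
\end{align*}
\begin{enumerate}[\normalfont(1)]
\item $\JT_n$ yields a duality on $\CJ_n$, and this duality is optimal.
\item For $n\le1$, the duality is strong, and hence full.
\item For $n\ge2$, adding all compatible $n$-ary partial operations to $\JT_n$ gives a strong, and hence full, duality. So does adding just $\sigma_1,\dots,\sigma_{n-1}$.
\item The number of relations is $1$ if $n=0$, and $\frac12(n^2-n+4)$ if $n\ge1$.
\end{enumerate}
\end{thm}

\section{The duality for the variety $\CV_n$}\label{sec:CV}

The multi-sorted alter ego is
\[
\MT_n=\langle M_0\du\cdots\du M_n;\mathcal G_{(n)},\mathcal S_{(n)},\T\rangle,
\]
where $\mathcal G_{(n)}=\{\,g_k\mid k\in[1,n]\,\}$ and $\mathcal S_{(n)}=\{\,{\le^{jk}}\mid (j,k)\in P_n\,\}$. Thus $\mathcal S_{(n)}$ consists of the orders $\le^0,\dots,\le^n$ and the relations $\le^{jk}$ with $1\le j<k\le n$.

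The next theorem combines Theorems~5.1 and~10.4 of~\cite{CDH}. It is convenient to include $n=0$, where $\MT_0$ is a copy of $\JT_0$.

\begin{thm}\label{thm:multi}
Let $n\in\omega$.
\begin{enumerate}[\normalfont(1)]
\item $\CV_n=\ISP(\{\M_0,\dots,\M_n\})$, and $\MT_n$ yields a strong, and hence full, duality on $\CV_n$. This duality is optimal.
\item The number of operations and relations is $\frac12(n^2+3n+2)$.
\end{enumerate}
\end{thm}

\section{Interpolation in the quotients of $\JB_n$}\label{sec:interp}

Both dualities rest on the following result.

\begin{prop}\label{prop:interp}
Let $\X$ be a closed substructure of $\MT_n^S$. Then every morphism $\alpha\colon\X\to\MT_n$ is a term function.
\end{prop}

\begin{proof}
Let $x\in X_j$ and $y\in X_k$, and put $a=\alpha(x)$ and $b=\alpha(y)$. The pairs $(\tau(x),\tau(y))$, with $\tau$ a term, form a subuniverse $R$ of $\M_j\times\M_k$. It contains the pairs $(x(s),y(s))$, for $s\in S$, and the constants $(q_j(c),q_k(c))$, for $c\in J_n$. By Lemma~\ref{lem:compact}(1), it suffices to show that $(a,b)\in R$. Observe that $\bar x$ and $\bar y$ belong to $X_0$, and that $\alpha$ sends them to $\bar a$ and $\bar b$.

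\emph{Case 1: $\bar x=\bar y$.} Then $\bar a=\bar b$. If $j=0$ or $k=0$ or $a=b$, then $(a,b)$ is a constant. Otherwise, after interchanging $x$ and $y$ if necessary, $(a,b)$ lies in
\[
W=\{(\zero,\mbf),(\one,\mbt)\}.
\]
Since $\neg$ swaps the two members of $W$, we need only show that $R$ meets $W$. If $j>k$, then the constant $\mbf_k$ has the value $(\zero,\mbf)$. If $j\le k$, then $a\nle^{jk}b$ implies $x\nle^{jk}y$. As $\bar x=\bar y$, this means that $(x(s),y(s))\in W$ for some $s$.

\emph{Case 2: $\bar x\ne\bar y$.} By symmetry, assume that $\bar x\nle^0\bar y$. Lemma~\ref{lem:topbot} gives $(\top,\bot)\in R$. Combining this pair with suitable constants by $\otimes$ and by $\oplus$, we obtain
\[
(a,\bot)\in R\qquad\text{and}\qquad(\top,b)\in R.
\]
If $\bar b\le^0\bar a$, then $b=\bot$, or $a=\top$, or $\bar a=\bar b=\mbf$, or $\bar a=\bar b=\mbt$. Correspondingly, $(a,b)$ is $(a,\bot)$, or $(\top,b)$, or $(a,\bot)\wedge(\top,b)$, or $(a,\bot)\vee(\top,b)$, and so lies in $R$. If $\bar b\nle^0\bar a$, then $\bar y\nle^0\bar x$. The same argument with the coordinates reversed now gives $(\bot,b)\in R$, whence $(a,b)=(a,\bot)\oplus(\bot,b)\in R$.
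\end{proof}

\section{The proof of the duality for $\CJ_n$}\label{sec:single}

We pass from a subset of $J_n^S$ to its images under $q_0,\dots,q_n$.

\begin{prop}\label{prop:transfer}
Let $X$ be a topologically closed subset of $J_n^S$ that is closed under the splices. \textup(For $n\le1$ there are no splices.\textup)
\begin{enumerate}[\normalfont(1)]
\item Every continuous map $\alpha\colon X\to J_n$ that preserves $\mathcal R_{(n)}$ is a term function.
\item Every homomorphism $h\colon\Tm(X)\to\JB_n$ is $\ev_z$ for some $z\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sets $Y_k=q_k(X)$ are compact and $g_k(Y_k)=Y_0$, so they form a closed substructure $\Y$ of $\MT_n^S$. Define $\beta\colon\Y\to\MT_n$ by
\[
\beta(q_k(x))=q_k(\alpha(x)),\quad\text{for }x\in X\text{ and }k\in[0,n].
\]
This is well defined because $\alpha$ preserves $Q_{kk}$ and $\le^k$ is an order. It is continuous because its fibre over $c\in M_k$ is the compact set $q_k\big((q_k\circ\alpha)^{-1}(c)\big)$. By construction, $\beta$ preserves each $g_k$, and it preserves $\le^{jk}$ whenever $\alpha$ preserves $Q_{jk}$.

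Only the relations $\le^{k,k+1}$ remain. Let $x,y\in X$ with $q_k(x)\preceq q_{k+1}(y)$, and put $w=\sigma_k(x,y)\in X$. Then $q_k(w)=q_k(x)$ and $q_{k+1}(w)=q_{k+1}(y)$, so
\[
\beta(q_k(x))=q_k(\alpha(w))\preceq q_{k+1}(\alpha(w))=\beta(q_{k+1}(y)).
\]
Hence $\beta$ is a morphism, and by Proposition~\ref{prop:interp} it is given by a term $\tau$. For $x\in X$ and all $k$, we get $q_k(\alpha(x))=\tau(q_k(x))=q_k(\tau(x))$. The maps $q_k$ separate points, so $\alpha(x)=\tau(x)$.

(2) Define $z\in J_n^S$ by $z(s)=h(\pi_s)$. As the projections generate $\Tm(X)$, it suffices to show that $z\in X$. For each $k$, Lemmas~\ref{lem:compact}(2) and~\ref{lem:quot} give $x_k\in X$ with $q_k\circ h=q_k\circ\ev_{x_k}$, and so $q_k(z)=q_k(x_k)$. If $n=0$, then $z=x_0$. Otherwise, put $z_1=x_1$ and $z_{k+1}=\sigma_k(z_k,x_{k+1})$. Inductively, $z_k\in X$ and $q_i(z_k)=q_i(z)$ for $i\in[1,k]$; the next splice is defined because $q_k(z)\preceq q_{k+1}(z)$. By Lemma~\ref{lem:flag}, $z=z_n\in X$.
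\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:single}: duality}]
Each $\mathrm D(\A)$ is closed under the splices, since they are compatible. So $\JT_n$ yields a duality, by Proposition~\ref{prop:transfer}(1) and Lemma~\ref{lem:crit}.

For each alter ego in (2) and (3), every substructure of a power is closed under the splices; note that, for $n\ge2$, a splice becomes a compatible $n$-ary partial operation when dummy variables are added. Proposition~\ref{prop:transfer} therefore gives (T) and (H), and these dualities are strong.

Finally, the relations $Q_{jk}$ are distinct and $|P_n|=1+\frac12n(n+1)$. For $n\ge1$, exactly $n-1$ pairs in $P_n$ have $k=j+1$. This gives (4).
\end{proof}

\section{The proof of the duality for $\CV_n$}\label{sec:multi}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:multi}: duality}]
A subdirectly irreducible member of $\CV_n$ is a homomorphic image of a free algebra $\Tm(J_n^S)$. By Lemma~\ref{lem:compact}(2) it is an image of $\JB_n$, and by Lemma~\ref{lem:quot} it is isomorphic to some $\M_k$. Hence $\CV_n=\ISP(\{\M_0,\dots,\M_n\})$.

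Let $\X$ be a closed substructure of $\MT_n^S$. Condition (T) is Proposition~\ref{prop:interp}. By Lemmas~\ref{lem:compact}(2) and~\ref{lem:quot}, a homomorphism $\Tm(X)\to\M_k$ has the form $\ev_x$ or $g_j\circ\ev_x=\ev_{g_j(x)}$, with $x\in X$. Since $X$ is closed under $g_j$, condition (H) holds. So the duality is strong, by Lemma~\ref{lem:crit}. The number of operations and relations is $n+|P_n|$, which gives~(2).
\end{proof}

\section{Proving that the two dualities are optimal}\label{sec:opt}

The members of $e_\A(A)$ preserve all compatible relations and operations. So, to show that one item cannot be deleted from an alter ego, it suffices to find a finite algebra $\A$ and a sort-preserving map on $\mathrm D(\A)$ that preserves everything except that item.

Fix $(j,k)\in P_n$. Let $\A$ be the subalgebra of $\JB_n^2$ on $Q_{jk}$, let $x,y\colon\A\to\JB_n$ be the two projections, and put $x_i=q_i\circ x$ and $y_i=q_i\circ y$. Since $\A\cong\Tm(\{x,y\})$, Lemmas~\ref{lem:compact}(2) and~\ref{lem:quot} show that $x_i$ and $y_i$ are the only homomorphisms $\A\to\M_i$. Thus the multi-sorted dual of $\A$ consists of $x_0,\dots,x_n$ and $y_0,\dots,y_n$, and by the definition of $Q_{jk}$ we have $x_j\le^{jk}y_k$; see Figure~\ref{fig:test}.

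\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \i in {1,2,3,4}{
  \node[pt,label=left:{$x_{\i}$}] (x\i) at (0,\i) {};
  \node[pt,label=right:{$y_{\i}$}] (y\i) at (3,\i) {};
}
\draw (x1)--(x2)--(x3)--(x4) (y1)--(y2)--(y3)--(y4);
\draw[very thick] (x1)--(y3);
\end{tikzpicture}
\caption{The sorts $1,\dots,n$ of the dual of $\A$, for $n=4$ and $(j,k)=(1,3)$. The map $\gamma$ violates only the heavy edge.}\label{fig:test}
\end{figure}

\begin{lem}\label{lem:test}
Let $(a,b)=(\top,\bot)$ if $j=0$, and let $(a,b)=(\mbf_{j-1},\mbf_k)$ if $j\ge1$. Then
\[
\gamma(x_i)=q_i(a),\qquad \gamma(y_i)=q_i(b),\qquad\text{for }i\in[0,n],
\]
defines a map on the multi-sorted dual of $\A$ that preserves all the operations and relations of $\MT_n$ other than $\le^{jk}$, and satisfies $\gamma(x_j)\nle^{jk}\gamma(y_k)$.
\end{lem}

\begin{proof}
The last claim says that $(a,b)\notin Q_{jk}$, which is clear if $j=0$ and follows from \eqref{eq:Q} otherwise. On $\{x_0,\dots,x_n\}$ the rule for $\gamma$ is evaluation at $(a,a)\in A$, and on $\{y_0,\dots,y_n\}$ it is evaluation at $(b,b)\in A$. So it preserves the structure within each of these two substructures, and we need only examine their common points and the relations between them.

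If $j=0$, then $(\bot,\top)\in A$. Evaluating at this pair shows that $x_i\ne y_i$ for all $i$, and that no $x_i$ and $y_l$ with $i,l\ge1$ are comparable under $\preceq$. There is nothing more to check.

Let $j\ge1$. Then $x_0=y_0$ is the only point of sort $0$, and both rules give it the value $\mbf$. Evaluating at $(\mbf_n,\mbf_0)\in A$ shows that $y_i\not\preceq x_l$ for all $i,l\ge1$. In particular, there are no other common points. Finally, suppose that $1\le i\le l$ and that $x_i\le^{il}y_l$ while $\gamma(x_i)\nle^{il}\gamma(y_l)$. The first condition says that $Q_{jk}\subseteq Q_{il}$, so $(\mbf_{i-1},\mbf_l)\notin Q_{jk}$. The second says that $(\mbf_{j-1},\mbf_k)\notin Q_{il}$. By \eqref{eq:Q}, the former gives $i\le j$ and $l\ge k$, and the latter gives $j\le i$ and $k\ge l$. Hence $(i,l)=(j,k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:single}: optimality}]
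Let $Q_{jk}\in\mathcal R_{(n)}$, and take $\A$ and $\gamma$ as above. Since $k\ne j+1$, the map $\gamma$ preserves every relation $\le^{i,i+1}$. So, if $n\ge1$ and $z\colon\A\to\JB_n$ is a homomorphism, then $(\gamma(q_1\circ z),\dots,\gamma(q_n\circ z))$ is a flag. Let $\alpha(z)$ be the element of $J_n$ with this flag. Then
\[
q_i(\alpha(z))=\gamma(q_i\circ z),\quad\text{for all }i\in[0,n],
\]
where the case $i=0$ holds because $\gamma$ preserves $g_1$. If $n=0$, then $q_0$ is bijective and we use this equation to define $\alpha$. In either case, $\alpha$ preserves $Q_{il}$ whenever $\gamma$ preserves $\le^{il}$, and hence for all $(i,l)\ne(j,k)$. On the other hand, $(x,y)$ is in $Q_{jk}$ pointwise, while $(\alpha(x),\alpha(y))=(a,b)\notin Q_{jk}$. So $Q_{jk}$ cannot be deleted.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:multi}: optimality}]
By Lemma~\ref{lem:test}, no relation can be deleted. For $g_k$ we use the same test as \cite[Section~10]{CDH}. By Lemma~\ref{lem:quot}, the dual of $\M_k$ has two points, $\id$ of sort $k$ and $g_k$ of sort $0$, and its only related pairs are the two loops. The map with $\id\mapsto\mbt\in M_k$ and $g_k\mapsto\mbf\in M_0$ preserves all the relations, and vacuously preserves $g_i$ for $i\ne k$. It does not preserve $g_k$.
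\end{proof}

\begin{rem}
For $n=0$, the argument at the start of this section shows that the two projections are the only homomorphisms from the algebra on $S_{0,0}$ to $\JB_0$. An aside in \cite[Section~8]{CDH} puts their number at six, but no result there depends on that count.
\end{rem}

\end{document}
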